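\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem{question}[theorem]{Question}

\newcommand\eps{\varepsilon}
\newcommand\ka{\kappa}
\newcommand\ph{\varphi}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbf E}
\newcommand\Prob{\mathbf P}
\newcommand\mc{\mathcal}
\newcommand\dd{\,\mathrm d}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\HS{\mathrm{HS}}
\newcommand\Laz{\mathfrak L}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

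\title[Anderson spectra of analytic convex drums]
{One Anderson Spectrum Tells Any Two Analytic Convex Drums Apart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Anderson Hamiltonian with white noise and Dirichlet boundary condition on planar domains whose boundary is real analytic and positively curved. We prove that the eigenvalues of two such domains have mutually singular laws unless the domains are congruent. No symmetry or genericity is assumed, and the noise may be arbitrarily weak. The proof reads the shape from the correlation between the fluctuations of the wave trace at short times and at times just below the perimeter. The theorem has three consequences:

\noindent (i) It settles, for this class of domains, two open problems of Gaudreau Lamarre and Pan on hearing the shape of a noisy drum.

\noindent (ii) One observation of the spectrum almost surely identifies the domain and the noise strength in any countable list of candidates, even if finitely many eigenvalues are lost.

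\noindent (iii) This remains true in the presence of an unknown square-integrable potential.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Anderson Hamiltonian}

Let $D\subset\R^2$ be a bounded domain with smooth boundary, let $\xi$ be a standard Gaussian white noise on $\R^2$, and let $\ka>0$. Write $\xi_s=\xi*p_{s/2}$, where $p_t(x)=(2\pi t)^{-1}e^{-|x|^2/2t}$. The Anderson Hamiltonian on $D$ is the limit of Dirichlet operators
\[
H_\ka=\lim_{s\to0}\Big(-\tfrac12\Delta+\ka\xi_s+\tfrac{\ka^2}{2\pi}\log(1/s)\Big);
\]
see \cite{MvZ,Mouzard} and \cite[Section 4]{GLP}. Its spectrum is discrete and bounded below. We denote by $\Prob_{D,\ka}$ the law of its eigenvalues, counted with multiplicity.

\subsection{Main Result}

Gaudreau Lamarre and Pan \cite{GLP} showed that one sample from $\Prob_{D,\ka}$ determines the area of $D$, its perimeter, and $\ka$. They then asked for the noisy version of Kac's problem \cite{Kac}.

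\begin{question}[{\cite[Open Problems 3.2 and 3.3]{GLP}}]\label{Question}
Can two non-congruent domains give the same eigenvalue law? Can they give laws that are different but not mutually singular?
\end{question}

Let $\mc D$ be the class of bounded convex planar domains whose boundary is real analytic and has positive curvature. In this class we answer both questions in the negative.

\begin{theorem}\label{Main}
Let $D,\tilde D\in\mc D$ and $\ka,\tilde\ka>0$. Unless $D$ and $\tilde D$ are congruent and $\ka=\tilde\ka$, the laws $\Prob_{D,\ka}$ and $\Prob_{\tilde D,\tilde\ka}$ are mutually singular.
\end{theorem}

As far as we know, it is open whether the noiseless Dirichlet spectrum determines every domain of $\mc D$ within $\mc D$. Theorem \ref{Main} does not pass through that problem. When the perimeters agree, our test discards the mean of the wave trace and uses only its fluctuations, so the information is supplied by the noise. We do not settle Question \ref{Question} outside $\mc D$.

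\subsection{Outline of Applications}

Besides answering Question \ref{Question} in $\mc D$, the proof gives the following.
\begin{enumerate}[(i)]
\item {\bf Identification.} The high eigenvalues of one sample single out the true pair $(D,\ka)$ from any countable list (Corollary \ref{Cor: list}).
\item {\bf Unknown potentials.} The same rule works when a deterministic $L^2$ potential is added to $H_\ka$ (Corollary \ref{Cor: potential}).
\end{enumerate}

\subsection{Outline of Proof}

We work with $H=2H_\ka=-\Delta+\beta\xi$, where $\beta=2\ka$. To first order in the noise,
\begin{equation}\label{first order}
\Tr f(H)\approx\Tr f(-\Delta)+\beta\int_Df'(-\Delta)(x,x)\,\xi(x)\dd x .
\end{equation}
When $f$ selects a window of the wave trace, $f'(-\Delta)(x,x)$ is a sum over the billiard loops at $x$ whose length lies in that window. A window near time $0$ therefore measures the noise along the curves parallel to $\partial D$. A window just below the perimeter measures it along the level curves of the length of a nearly glancing loop. The two measurements are correlated where these curves are tangent.

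\subsubsection{Step 1: Glancing Loops}
We show that the tangencies determine the Taylor series of $\partial D$ at a point of maximal curvature, however degenerate that point is. Two non-congruent domains thus differ at some tangency (Proposition \ref{Prop: geometry}).

\subsubsection{Step 2: The Gaussian Model}
We estimate the covariance of the linear terms in \eqref{first order} for two windows placed at that tangency (Proposition \ref{Prop: gaussian}).

\subsubsection{Step 3: Linearization}
We bound the error in \eqref{first order} and its derivatives with respect to the noise (Proposition \ref{Prop: linearization}).

\subsubsection{Step 4: The Test}
At frequency $2^j$ we obtain a quadratic statistic whose squared signal-to-noise ratio is at least $c/j$. The divergence of $\sum1/j$ gives mutual singularity.

\subsection{Organization}

Section \ref{Sec: past} reviews earlier work and states the applications, and Section \ref{Sec: open} lists open problems. Sections \ref{Sec: 1}--\ref{Sec: 4} carry out the four steps. Section \ref{Sec: app} proves the applications.

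\begin{notation}
We write $L$ for the perimeter, $d(x)$ for the distance to the boundary, and $\Lambda$ for the square root of the Dirichlet Laplacian $-\Delta$. Objects attached to $\tilde D$ carry a tilde. The symbol $\|\cdot\|$ is the $L^2$ norm or the operator norm, $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm, and $\|\cdot\|_1$ is the trace norm. Positive constants $c,C$ may change from line to line.
\end{notation}

\section{Past Results, Motivation, and Applications}\label{Sec: past}

\subsection{Past Results}

\subsubsection{Spectral Geometry with Noise}
Mouzard \cite{Mouzard} proved the Weyl law for $H_\ka$. It was refined on closed surfaces in \cite{BDM} and extended to other noises and domains in \cite{MvZ}. The work closest to ours is \cite{GLP}, which recovers the perimeter and $\ka$ from the heat trace $\Tr e^{-tH_\ka}$. Covariances of heat traces with a confining potential are studied in \cite{DGL}. These results use heat traces, whose small-time coefficients are local integrals. We use the wave trace in order to see individual billiard trajectories.

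The idea of recovering a covariance from one realization by averaging over high frequencies comes from inverse scattering \cite{CHL,LPS}; see also \cite{HLOS}. There, one measures waves at chosen positions or directions. Here only the eigenvalues are observed.

\subsubsection{Spectral Geometry without Noise}
Isospectral planar polygons were found in \cite{GWW}. Positive results include Zelditch's theorem for generic analytic domains with a reflection symmetry \cite{Zelditch}, rigidity of symmetric domains near the disc \cite{DKW}, and the determination of nearly circular ellipses \cite{HZ}. Analyticity and convexity do not force rigidity for every spectral problem: $\mc D$ contains non-congruent Steklov-isospectral pairs \cite{HST}.

We borrow several ideas from this literature. Approximate caustics and the expansion of the lengths of glancing orbits are due to Lazutkin \cite{Lazutkin} and Marvizi and Melrose \cite{MM}. Loop functions are used in \cite{HZ,MM,Vig}. The recovery of Taylor coefficients one at a time follows the pattern of \cite{Zelditch}. That a perturbation near the boundary is sensitive to angles of reflection is known for Robin conditions \cite{GM2,PT}.

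\subsection{Motivation and Applications}

Since a spectrum is observed only once, the relevant notion of distinguishability is mutual singularity. It yields the following identification rule.

\begin{corollary}\label{Cor: list}
Let $(D_i,\ka_i)_{i\geq1}$ be pairs in $\mc D\times(0,\infty)$, distinct up to congruence. There are disjoint measurable sets $E_i$ of spectra with $\Prob_{D_i,\ka_i}(E_i)=1$. Membership in $E_i$ is unchanged if finitely many eigenvalues are added, removed or moved.
\end{corollary}

\begin{corollary}\label{Cor: potential}
For every $i$ and every real $V\in L^2(D_i)$, the spectrum of $H_{\ka_i}+V$ on $D_i$ almost surely belongs to $E_i$.
\end{corollary}

Both are proved in Section \ref{Sec: app}.

\section{Open Problems}\label{Sec: open}

Our argument needs glancing loops, and it recovers the boundary from one Taylor series.

\begin{openproblem}
Does Theorem \ref{Main} hold for smooth strictly convex domains, or for polygons?
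\end{openproblem}

The test in Section \ref{Sec: 4} depends on the two candidates, and it accumulates information very slowly.

\begin{openproblem}
Is there one measurable function of the spectrum that almost surely returns $D$, for every $D\in\mc D$?
\end{openproblem}

\section{Theorem \ref{Main} Step 1: Glancing Loops}\label{Sec: 1}

\subsection{Outline}

Let $e_\ph=(\cos\ph,\sin\ph)$ and let $h$ be the support function of $D$. The radius of curvature at the boundary point with outer normal $e_\ph$ is $\rho=h+h''$. We write $x=(\ph,r)$ for the point at distance $r$ from that boundary point along the inner normal.

\begin{definition}
A \emph{loop} at $x$ is a billiard trajectory of length $t>0$ from $x$ to $x$. Let $v_0,v_1$ be its initial and final unit directions. The loop is \emph{resonant} if $0<d(x)<\min\rho$ and $v_1-v_0=-\sigma\nabla d(x)$ for some $\sigma>0$. Its \emph{signature} is then $(d(x),t,\sigma)$. The set of all signatures is denoted by $\mc R(D)$.
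\end{definition}

We describe glancing loops through approximate caustics. Given a smooth positive function $\delta(\psi,\eps)$, even in $\eps$, put $h_\eps=h-\eps^2\delta$ and
\begin{equation}\label{Q}
Q(x,\eps)=\int_0^{2\pi}\big(x\cdot e_\psi-h_\eps(\psi)\big)_+\dd\psi=\eps^3q(\ph,r/\eps^2,\eps).
\end{equation}
We have
\[
h(\ph+a)-x\cdot e_{\ph+a}=r\cos a+\int_0^a\rho(\ph+b)\sin(a-b)\dd b .
\]
Substituting $\psi=\ph+\eps a$ in \eqref{Q} shows that $q(\ph,\alpha,\eps)$ is smooth and even in $\eps$ near $\eps=0$ when $\alpha<\delta(\ph,0)$, and that
\[
q(\ph,\alpha,0)=\tfrac43(2/\rho)^{1/2}\big(\delta(\ph,0)-\alpha\big)^{3/2}.
\]
We can therefore solve for the Taylor coefficients of $\delta$ in $\eps$ one after another and, by Borel's lemma, choose $\delta$ so that $q(\ph,0,\eps)=\frac23+O(\eps^\infty)$. Then $\delta(\cdot,0)=\frac12\rho^{1/3}$ and
\[
q(\ph,\alpha,0)=\tfrac23\mu^3,\qquad\mu=(1-2\alpha\rho^{-1/3})^{1/2}.
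\]
In the substitution, each derivative in $\ph$ comes with a factor $\eps$. By induction:
\begin{itemize}
\item[(L)] The coefficient of $\eps^p$ in $q$ is a polynomial in the derivatives of $\rho$ at $\ph$, of total order at most $p$, whose coefficients are analytic in $(\rho(\ph),\alpha)$.
\end{itemize}
Finally, put $\Laz=\int_0^{2\pi}\rho^{1/3}$, $\eps_n=\Laz/2n$, and
\[
I(\eps)=\int_0^{2\pi}\eps^2\delta\dd\psi=\tfrac12\Laz\eps^2+O(\eps^4),\qquad
\Phi_n(x,\eps)=L-I(\eps)+\tfrac23n\eps^3+Q(x,\eps).
\]
All minima in $\eps$ below are taken over $|\eps/\eps_n-1|\leq n^{-1/2}$.

\begin{lemma}\label{Lem: loops}
There are $\alpha_0,c_0>0$ such that the following hold for large $n$.
\begin{enumerate}[(1)]
\item On the collar $0<r\leq\alpha_0\eps_n^2$ there is an analytic family of loops with $n$ reflections, one at each point $x$, along which $x$ is not conjugate to itself. Their length $\ell_n$ satisfies
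\begin{equation}\label{length}
\ell_n=\min_\eps\Phi_n+O(n^{-\infty}),\qquad\partial_\ph\ell_n=\partial_\ph Q+O(n^{-\infty}),\qquad-\partial_r\ell_n\asymp1/n,
\end{equation}
where $\partial_\ph Q$ is evaluated at the minimizer. Moreover, with $\mu$ evaluated at $\alpha=r/\eps_n^2$,
\begin{equation}\label{rough length}
(L-\ell_n)^{-1/2}=\sqrt{24}\,\Laz^{-3/2}\big(n+\mu^3+O(1/n)\big),\qquad\tfrac34\leq\mu^3\leq1 .
\end{equation}
The loop is resonant exactly when $\partial_\ph\ell_n=0$, and then $\sigma=-\partial_r\ell_n$.
\item Every resonant loop with $\sigma\leq c_0$, $r\leq c_0\sigma^2$ and $|t-L|\leq L/2$ belongs, up to orientation, to one of these families, with $n\asymp1/\sigma$.
\end{enumerate}
\end{lemma}

Call $r$ \emph{regular} if, for $r'$ near $r$, the critical set of $\ell_n(\cdot,r')$ is one of the following: the whole circle; or a finite union of disjoint analytic graphs $\ph_i(r')$ of constant multiplicity, any two of which have critical values that are either identical or everywhere distinct. By the Weierstrass preparation theorem, all but countably many $r$ are regular. The result of this step is:

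\begin{proposition}\label{Prop: geometry}
Let $D,\tilde D\in\mc D$ be non-congruent with the same perimeter, and let $\alpha_1>0$ be small. After possibly exchanging the domains, there are arbitrarily large $n$ with the following property. For some regular $r\leq\alpha_1\eps_n^2$, the function $\ell_n(\cdot,r)$ has a critical point whose signature is not in $\mc R(\tilde D)$.
\end{proposition}

Its proof uses the polynomials $b_p$ ($p\geq2$ even) and $P_j$ defined by
\[
\mu-\frac{\sinh\mu w}{\sinh w}=\sum_pb_p(\mu)w^p,\qquad
P_j(z;\mu)=\sum_pb_p(\mu)\,\partial_z^pz^j .
\]
Note that $b_2=\mu(1-\mu^2)/6$, that $P_j$ has the parity of $j$ in $z$, and that $\partial_z^{j-p}P_j(0;\mu)=j!\,b_p(\mu)$.

\begin{lemma}\label{Lem: algebra}
\begin{enumerate}[(1)]
\item No $b_p$ vanishes identically, and $b_pb_q$ is proportional to $b_{p'}b_{q'}$ only if $\{p,q\}=\{p',q'\}$.
\item Let $N\geq4$ be even and $c\neq0$. Only finitely many $\mu$ admit a $z\neq0$ with $\partial_zP_N(z;\mu)=0$ and $P_N(z;\mu)=cP_N(0;\mu)$.
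\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma \ref{Lem: loops}}

Choose $\alpha_0$ so small that $\mu^3\geq\frac34$ on the collar. Orient the line $\{x\cdot e_\psi=h_\eps(\psi)\}$ counterclockwise and label it by $(y,\eps)$, where $y=-\int_0^\psi\partial_\eps h_\eps$. A full turn increases $y$ by $I'(\eps)$.

The integrand in \eqref{Q} is positive on an interval $(\psi_-,\psi_+)$, with $\psi_\pm=\ph\pm\mu\rho^{-1/3}\eps+O(\eps^2)$. The endpoints give the two lines of parameter $\eps$ through $x$, which we call incoming ($-$) and outgoing ($+$). If $v_\pm$ are their directions, then differentiation of \eqref{Q} gives
\begin{equation}\label{dQ}
\nabla_xQ=v_--v_+,\qquad\partial_\eps Q=y_+-y_- .
\end{equation}
On $\partial D$ we have $Q=\frac23\eps^3+O(\eps^\infty)$. By \eqref{dQ}, the two lines obey the law of reflection up to $O(\eps^\infty)$. The billiard map is therefore
\[
(y,\eps)\longmapsto(y+2\eps^2,\eps)+O(\eps^\infty).
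\]
The error is flat together with its derivatives, and remains so after $O(1/\eps)$ iterations.

Suppose a trajectory leaves $x$ on an outgoing line. It returns on an incoming line, after one turn and $n$ reflections, exactly when $y_++2n\eps^2=y_-+I'(\eps)+O(\eps^\infty)$. By \eqref{dQ}, this equation reads $\partial_\eps\Phi_n=O(\eps^\infty)$. It forces $\eps=\eps_n(1+O(1/n))$, and there $\partial_\eps^2\Phi_n=\Laz+o(1)$. So there is exactly one such loop, and it is nondegenerate in its initial direction. This means that $x$ is not self-conjugate, and analyticity follows from the implicit function theorem.

The loop is a convex polygon. By Cauchy's formula its length is the integral of its support function, which equals $\int h_\eps$ plus the sum of $Q$ over the vertices, up to $O(\eps^\infty)$. This is $\Phi_n$. Also $\nabla\ell_n=v_1-v_0=\nabla_xQ+O(\eps^\infty)$. This proves \eqref{length} and the assertion about resonance. Minimizing $-\frac12\Laz\eps^2+\frac23(n+\mu^3)\eps^3$ gives
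\[
L-\ell_n=\frac{\Laz^3}{24(n+\mu^3)^2}+O(n^{-4}),
\]
which is \eqref{rough length}.

For (2), the directions of a resonant loop are symmetric about the tangent to the parallel curve through $x$, with $v_0$ pointing inward. After a change of orientation if necessary, the initial line is outgoing, with $\eps\asymp\sigma$ and $r/\eps^2\leq Cc_0$, and the final line is incoming. The parameter $\eps$ is nearly conserved, so the length is $wL+O(\eps^2)$, where $w$ is the number of turns. Hence $w=1$, and the loop solves the equation above.\qed

\subsection{Proof of Lemma \ref{Lem: algebra}}

As $\mu\to\infty$,
\[
b_p(\mu)=-\frac{\mu^{p+1}}{(p+1)!}\Big(1-\frac{p(p+1)}{6\mu^2}+O(\mu^{-4})\Big).
\]
Thus $b_pb_q$, up to a constant factor, determines $p+q$ and $p^2+q^2$. This proves (1).

For (2), put $S_j=(y+1)^j-(y-1)^j$ and $G_j=S_{j+1}/(2j+2)-y^j$, so that $G_j'=jG_{j-1}$. Expanding $w/\sinh w=1-w^2/6+\cdots$ gives
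\begin{equation}\label{large mu}
-\mu^{-N-1}P_N(\mu y;\mu)=G_N(y)-\frac{N}{12\mu^2}S_{N-1}(y)+O(\mu^{-4}).
\end{equation}
This is an even polynomial in $y$, of the same degree $N-2$ as $G_N$.

We first show that the complex roots of $G_{N-1}$ are simple. The root $0$ is simple since $G_{N-2}(0)\neq0$, and $G_3=y$. So let $m=N-1\geq5$, and suppose that $1/u$ is a common root of $G_m$ and $G_{m-1}$. Then $(1+u)^j-(1-u)^j=2ju$ for $j=m$ and $j=m+1$. Solving these two linear equations for $(1\pm u)^m$ gives
\[
(1\pm u)^m=1\pm mu .
\]
With $a=\Re u$ and $R=|u|^2$, this implies $(1+R\pm2a)^m=1\pm2ma+m^2R$. Subtract the two equations. The difference of the left sides has modulus at least $4m|a|(1+R)^{m-1}$, while that of the right sides is $4ma$. Hence $a=0$ and $(1+R)^m=1+m^2R$. But $u$ is a nonzero algebraic integer, so one of its conjugates has $R\geq1$, and that conjugate satisfies the same equations. This is impossible, because $(1+R)^m\geq1+(2^m-1)R>1+m^2R$.

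If (2) failed, the two polynomial equations would have an algebraic branch of solutions $z=\mu y(\mu)\not\equiv0$ for large $\mu$. By \eqref{large mu}, $y(\mu)=y_0+O(\mu^{-2})$ for a root $y_0$ of $G_{N-1}$. Since $0$ is a simple root and is a critical point for every $\mu$, we have $y_0\neq0$. Comparing the first two orders of \eqref{large mu} at $y(\mu)$ and at $0$, we find that at $y_0$
\[
S_N=2Ny^{N-1},\qquad S_{N+1}-2(N+1)y^N=2c=S_{N-1}.
\]
The recurrence $S_{N+1}=2yS_N-(y^2-1)S_{N-1}$ then gives $S_{N-1}=2(N-1)y^{N-2}$. This says that $G_{N-2}(y_0)=0$, so $y_0$ is a double root, a contradiction.\qed

\subsection{Proof of Proposition \ref{Prop: geometry}}

Suppose that the conclusion fails in both directions. For small $\alpha_1$, Lemma \ref{Lem: loops}(2) applies in both domains to the signatures in question. So, for large $n$ and regular $r\leq\alpha_1\eps_n^2$, each critical value of $\ell_n(\cdot,r)$ is a critical value of some $\tilde\ell_{\tilde n}(\cdot,r)$ with $\tilde n\asymp n$, and conversely. We shall deduce that the domains are congruent.

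\subsubsection{The Global Terms Agree}

Take a regular $r\leq e^{-n}$. By \eqref{rough length},
\[
(\tilde\Laz/\Laz)^{3/2}(n+1)=\tilde n+1+O(1/n).
\]
Subtracting consecutive relations shows that $(\tilde\Laz/\Laz)^{3/2}$ is an integer. By symmetry so is its inverse. Hence $\tilde\Laz=\Laz$ and $\tilde n=n$. By \eqref{length}, the minima of $-I+\frac23(n+1)\eps^3$ and $-\tilde I+\frac23(n+1)\eps^3$ differ by $O(n^{-\infty})$. Therefore $I$ and $\tilde I$ have the same Taylor series.

\subsubsection{Expansion at a Vertex}

Two discs of equal perimeter are congruent, so assume that one domain is not a disc. Let $\rho_0$ be the least value taken by $\rho$ or $\tilde\rho$. Since $\rho_0<L/2\pi$, it is attained at finitely many points, which we call vertices. Move a vertex to $\ph=0$, with its center of curvature at the origin. Then
\[
h=\rho_0+\sum_{j\geq N}a_j\ph^j,\qquad a_N\neq0,\quad N\geq4\text{ even}.
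\]
Fix a vertex, on either boundary, whose order $N$ is smallest. We may assume that it lies on $\partial D$.

From now on put $\theta=\eps\rho_0^{-1/3}$ and $\mu=(1-2\alpha\rho_0^{-1/3})^{1/2}$, and let $Q^\circ$ be the function \eqref{Q} of the disc of radius $\rho_0$. Give the monomial $a_{j_1}\cdots a_{j_m}$ the \emph{weight} $\sum(j_i-N)$. We claim that, with $\ph=\theta z$,
\begin{equation}\label{vertex}
Q-Q^\circ=2\theta^{N+1}\mathsf q(z,\alpha,\theta),\qquad
\mathsf q\sim\sum_{j\geq N}a_j\theta^{j-N}P_j(z;\mu)+\cdots,
\end{equation}
where $\mathsf q$ is smooth and each omitted monomial of weight $w$ carries a factor $\theta^{w+1}$.

By (L), a monomial enters $q$ with total degree at least $\sum(j_i-2)$ in $(\ph,\eps)$. It therefore enters $\mathsf q$ with at least $w+(m-1)(N-2)$ powers of $\theta$. This handles the monomials with $m\geq2$. For the linear terms, perturb the disc by changing $h$ by $\eta$ and $h_\eps$ by $\eta_\eps$. For the disc, the integral \eqref{Q} runs over $|\psi-\ph|\leq\vartheta$ with $\vartheta=\mu\theta(1+O(\theta^2))$. The first variation of $Q$ is
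\[
\int_{-\vartheta}^{\vartheta}\big(\eta(\ph)\cos a+\eta'(\ph)\sin a-\eta_\eps(\ph+a)\big)\dd a
=2\sin\vartheta\;\eta-2\,\frac{\sinh(\vartheta\partial)}{\partial}\,\eta_\eps .
\]
It must vanish at $r=0$, where $\mu=1$, and this determines the series $\eta_\eps$. For $\eta=\ph^j$ the variation has lowest-degree term
\[
2\theta\Big(\mu-\frac{\sinh(\mu\theta\partial)}{\sinh(\theta\partial)}\Big)\ph^j=2\theta^{j+1}P_j(z;\mu),
\]
which proves \eqref{vertex}. The same expansion holds at each vertex of $\tilde D$, with order $\tilde N\geq N$ and coefficients $\tilde a_j$.

\subsubsection{Matching the Vertices}

Fix $\alpha\in(0,\alpha_1)$ outside a countable exceptional set, which is described as we go and does not depend on $n$. In particular, require $b_{N-2}(\mu)b_N(\mu)\neq0$. Take regular values $r\sim\alpha\eps_n^2$, and put $\theta_n=\eps_n\rho_0^{-1/3}$.

The point $z=0$ is a nondegenerate critical point of $P_N$. By \eqref{length} and \eqref{vertex}, $\partial_\ph\ell_n(\cdot,r)$ changes sign at some $\ph_n=o(\theta_n)$. Let $t_n$ be the corresponding critical value, and let $t_n^\circ=\min_\eps(L-I+\frac23n\eps^3+Q^\circ)$. Then
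\begin{equation}\label{match 1}
t_n-t_n^\circ=2\theta_n^{N+1}\big(a_NP_N(0;\mu)+o(1)\big),\qquad P_N(0;\mu)\neq0 .
\end{equation}
By assumption, $t_n=\tilde\ell_{\tilde n}(\tilde\ph_n,r)$ at a critical point $\tilde\ph_n$. Formula \eqref{rough length} gives $\tilde n=n$ and $\tilde\rho(\tilde\ph_n)\to\rho_0$. Along a subsequence, $\tilde\ph_n$ thus tends to a vertex of $\tilde D$, which we move to $\ph=0$.

The Taylor expansion of $\partial_\ph\tilde q$ in $(\ph,\eps)$ begins with a homogeneous polynomial of degree $\tilde N-3$. Its coefficient of $\ph^{\tilde N-3}$ is a nonzero multiple of $b_2(\mu)\neq0$. Hence $\tilde\ph_n=O(\theta_n)$. Along a further subsequence $\tilde\ph_n/\theta_n\to z$, where $\partial_zP_{\tilde N}(z;\mu)=0$, and
\begin{equation}\label{match 2}
t_n-t_n^\circ=2\theta_n^{\tilde N+1}\big(\tilde a_{\tilde N}P_{\tilde N}(z;\mu)+o(1)\big).
\end{equation}
Comparing \eqref{match 1} with \eqref{match 2} gives $\tilde N=N$ and $\tilde a_NP_N(z;\mu)=a_NP_N(0;\mu)$. There are finitely many vertices, so by Lemma \ref{Lem: algebra}(2) we may exclude finitely many $\alpha$ and conclude that $z=0$ and $\tilde a_N=a_N$.

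Let $v(\alpha,\theta)$ be the value of $\mathsf q$ at its nondegenerate critical point near $z=0$, and define $\tilde v$ likewise. By \eqref{length}, the points $\ph_n$ and $\tilde\ph_n$ lie within $O(n^{-\infty})$ of these critical points, taken at the respective minimizers $\eps$. These minimizers are then critical points, up to $O(n^{-\infty})$, of the uniformly convex functions
\[
\eps\longmapsto L-I+\tfrac23n\eps^3+Q^\circ+2\theta^{N+1}v(r/\eps^2,\theta)
\]
and its analogue with $\tilde v$. So both minima equal $t_n+O(n^{-\infty})$.

If the Taylor series of $v-\tilde v$ in $\theta$ had a first coefficient that is not identically zero in $\alpha$, that coefficient would have to vanish at our value of $\alpha$. It is analytic off the zeros of $b_{N-2}$, so we may exclude its zeros in advance, for each vertex of $\tilde D$. We conclude that, for some vertex of $\tilde D$, the functions $v$ and $\tilde v$ have the same Taylor series in $\theta$, identically in $\alpha$.

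\subsubsection{Recovery of the Taylor Coefficients}

Regard $v$ as a series in $\theta$ and the $a_j$ with $j>N$. By \eqref{vertex}, a monomial of weight $w$ carries a factor $\theta^w$. The reflection $\ph\mapsto-\ph$ leaves $v$ unchanged, so each monomial has an even number of odd indices. To leading order in $\theta$, the coefficients of $a_e$ ($e$ even) and of $a_ia_o$ ($i<o$ odd) are
\begin{equation}\label{coefficients}
\theta^{e-N}e!\,b_e(\mu)\qquad\text{and}\qquad
-\theta^{i+o-2N}\,\frac{i!\,o!\,b_{i-1}(\mu)b_{o-1}(\mu)}{a_NN!\,b_{N-2}(\mu)} .
\end{equation}
The coefficient of $a_i^2$ is half of the second expression with $o=i$.

Let $i$ be the first odd index with $(a_i,\tilde a_i)\neq(0,0)$, if there is one. After reflecting $\tilde D$ we may assume $a_i\tilde a_i\geq0$. Let $e$ and $o$ be the first even and the first odd index at which the two sequences differ; either may be infinite. In $v-\tilde v$:
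\begin{itemize}
\item the differences in even coefficients first appear at order $\theta^{e-N}$, through $a_e-\tilde a_e\neq0$ alone;
\item the differences in odd coefficients first appear at order $\theta^{i+o-2N}$, through $a_ia_o-\tilde a_i\tilde a_o$ alone. This number is nonzero, both when $i<o$ and when $i=o$.
\end{itemize}
By \eqref{coefficients}, the two contributions can cancel for all $\mu$ only if $b_eb_{N-2}$ is proportional to $b_{i-1}b_{o-1}$. Lemma \ref{Lem: algebra}(1) rules this out, since $N-2<i-1\leq o-1$. Hence $e=o=\infty$. By analyticity $h=\tilde h$, and the domains are congruent.\qed

\section{Theorem \ref{Main} Step 2: The Gaussian Model}\label{Sec: 2}

\subsection{Outline}

For a nonnegative $\chi\in C_c^\infty((0,L))$, put $\hat\chi(s)=\int\chi(t)e^{its}\dd t$ and
\[
u_k^\chi(x)=\hat\chi(\Lambda-k)(x,x).
\]
Given two such windows $\chi_1,\chi_2$ and two compact intervals $\mc I_1,\mc I_2\subset(0,\infty)$, write $K=2^j$ and define $F_{i,j}:L^2(D)\to L^2(K\mc I_i)$ by
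\[
F_{1,j}g(k)=k^{-1/2}\int_Du_k^{\chi_1}g,\qquad
F_{2,j}g(k)=k^{-1/2}\int_D\overline{u_k^{\chi_2}}\,g .
\]
The cross-covariance of $F_{1,j}\xi$ and $F_{2,j}\xi$ is $\mc C_j=F_{1,j}F_{2,j}^*$.

\begin{proposition}\label{Prop: gaussian}
Let $D,\tilde D$ satisfy the conclusion of Proposition \ref{Prop: geometry}. One can choose $\chi_1,\chi_2,\mc I_1,\mc I_2$ so that the following hold for large $j$.
\begin{enumerate}[(1)]
\item In both domains, $\sum_j\|F_{1,j}g\|^2\leq C\|g\|^2$, $\|F_{1,j}\|_\HS^2\leq CK$, and $\|F_{2,j}\|_\HS^2\leq CK\log K$.
\item $\|\mc C_j\|\leq C$ and $\|\mc C_j\|_1\geq cK^{1/2}$.
\item $\|\tilde{\mc C}_j\|_1=O(K^{-\infty})$.
\end{enumerate}
\end{proposition}

We use the classical description of the Dirichlet wave kernel: propagation of singularities \cite{MS}, and the parametrix along transversally reflected rays, valid up to the boundary \cite{Chazarain,GM1}; see also \cite{PS}. Gliding and very nearly gliding rays return to their starting point only at times close to multiples of $L$, so they do not contribute to $u_k^\chi$. The other rays have boundedly many reflections. These results therefore take the following form.

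\begin{theorem}[\cite{Chazarain,GM1,MS}]\label{Thm: parametrix}
Uniformly on $\overline D$ and up to $O(k^{-\infty})$, the function $u_k^\chi$ is a finite sum of terms
\begin{equation}\label{oscillatory}
k\int_\R e^{-ik\Psi(x,x,\omega)}a(x,\omega,k)\dd\omega .
\end{equation}
Here $a$ is a classical symbol of order $0$ in $k$, supported where $\Psi\in\operatorname{supp}\chi$. The phase $\Psi(x,y,\omega)$ has $\mathrm d\Psi_\omega\neq0$, and $\{\Psi_\omega=0\}$ parametrizes a family of rays from $y$ to $x$ with a fixed number of transversal reflections. On that set $\Psi$ is the length, and $-\nabla_y\Psi$, $\nabla_x\Psi$ are the initial and final directions. Near $\partial D$ the first and last segments are continued as lines, so that $\Psi$ and $a$ extend across $\partial D$.

A smooth family of interior loops of length $\ell(x)$, along which $x$ is not self-conjugate, contributes
\[
k^{1/2}e^{-ik\ell}\big(\chi(\ell)b+O(1/k)\big),
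\]
where $b$ is smooth and nonzero, with locally constant argument.
\end{theorem}

The divergence in Step 4 leaves room for only one logarithm in the next bound.

\begin{lemma}\label{Lem: diagonal}
If $\operatorname{supp}\chi$ contains no length of a periodic orbit, then $\|u_k^\chi\|^2\leq Ck\log k$.
\end{lemma}

\subsection{Proof of Lemma \ref{Lem: diagonal}}

Put $\psi(x,\omega)=\Psi(x,x,\omega)$. By a partition of unity, it suffices to bound a term $u$ of the form \eqref{oscillatory} whose amplitude is supported near one point with $x\in\overline D$ and $\psi_\omega=0$. We may integrate $|u|^2$ over a full neighborhood in $\R^2$.

If $\psi_{\omega\omega}\neq0$ at that point, stationary phase gives $|u|\leq Ck^{1/2}$. If $\nabla_x\psi_\omega\neq0$, we expand $|u|^2$ and integrate by parts in $x$, which gives
\[
\|u\|^2\leq Ck^2\iint(1+k|\omega-\omega'|)^{-2}\dd\omega\dd\omega'\leq Ck .
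\]

Suppose now that $\mathrm d\psi_\omega=0$. The tangent space of the four-dimensional manifold $\{\Psi_\omega=0\}$ then contains the three-dimensional space $\{x=y\}$. So the map $x-y$ has rank at most one on that manifold. Sliding $x$ and $y$ along the ray shows that $v_1=\pm v_0$. The plus sign gives a periodic orbit and is excluded. Thus $v_1=-v_0$, and the loop meets $\partial D$ orthogonally at its middle reflection and retraces its path.

Consider two transverse Jacobi fields along the second half of the loop. The field $J_1$ comes from varying the angle at the middle reflection point. The field $J_2$ comes from moving that point while keeping the ray normal. On the last segment they are independent affine functions of position, so their zeros are simple and distinct. Multiplying the transfer matrices of the two halves shows that the Jacobi field obtained by varying the initial direction at $x$ has final value a nonzero multiple of $J_1J_2$. On $\{\Psi_\omega=0\}$, this value and $\Psi_{\omega\omega}$ differ by a nonvanishing factor, since both are Jacobians of the projection to $(x,y)$.

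Varying the middle angle displaces the two ends transversally by opposite multiples of $J_1$. As $x-y$ has rank one, $J_1=0$ at our point, and hence $J_2\neq0$. The nearby retracing loops therefore form a graph $\omega=\omega_0(x)$, on which $\psi_{\omega\omega}$ has nonzero gradient. After translating $\omega$ by $\omega_0(x)$ and rotating the $x$ coordinates,
\[
\psi_\omega=\omega\,g(x,\omega),\qquad\partial_{x_1}g\neq0 .
\]
Treat $\omega>0$ and $\omega<0$ separately. If $\omega,\omega'$ have the same sign, then $\psi(x,\omega)-\psi(x,\omega')$ equals $\frac12(\omega^2-\omega'^2)$ times an average of $g(x,\cdot)$. Integration by parts in $x_1$ gives
\[
\|u\|^2\leq Ck^2\int_0^1\!\!\int_0^1(1+k|\omega^2-\omega'^2|)^{-2}\dd\omega\dd\omega'\leq Ck\log k .\qed
\]

\subsection{Proof of Proposition \ref{Prop: gaussian}}

\subsubsection{Choice of the Windows}

The critical point given by Proposition \ref{Prop: geometry} lies on an analytic branch, with critical value $t(r)$ and signature $(r,t(r),-t'(r))$. Loops of bounded length based in a compact subset of $\tilde D$ form a compact family, so $\mc R(\tilde D)$ is closed near this signature. In either domain, the lengths of periodic orbits form a closed subset of $(0,L)$ of measure zero, by Sard's theorem. Since $t'\neq0$, we can move along the branch to a signature $(r_0,t_0,\sigma_0)$ that has a neighborhood $\mc B$ with these properties:
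\begin{itemize}
\item $\mc B$ does not meet $\mc R(\tilde D)$;
\item no $t$-coordinate in $\mc B$ is the length of a periodic orbit of either domain;
\item every resonant loop of $D$ with signature in $\mc B$ belongs to the $n$th family, up to orientation.
\end{itemize}
The last property follows from Lemma \ref{Lem: loops}(2) and \eqref{rough length}.

Let $\chi_1$ and $\chi_2$ have small supports and equal $1$ near $2r_0$ and $t_0$, respectively. For small $\eta>0$, put $\mc I_2=[1,1+\eta]$ and $\mc I_1=\frac12\sigma_0[1-2\eta,1+2\eta]$. We arrange that $(r,t,2k_1/k_2)\in\mc B$ whenever $2r\in\operatorname{supp}\chi_1$, $t\in\operatorname{supp}\chi_2$ and $k_i\in K\mc I_i$.

\subsubsection{Proof of (1)}

The length of a loop with two or more reflections is bounded below. Indeed, its angles of reflection $\theta_i$ sum to at least $\pi/2$, and each reflection is adjacent to a chord of length at least $2\sin\theta_i\min\rho$. As $n$ is large, the only loop seen by $\chi_1$ is thus the normal one, of length $2d(x)$. By Theorem \ref{Thm: parametrix}, in both domains,
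\begin{equation}\label{short loop}
k^{-1/2}u_k^{\chi_1}=e^{-2ikd}\big(\chi_1(2d)b_1+O(1/k)\big)+O(k^{-\infty}).
\end{equation}
The leading term defines a bounded operator $L^2(D)\to L^2(\R,\mathrm dk)$, by Plancherel's theorem in the variable $d$. The remainder is Hilbert--Schmidt on $k\geq1$. The intervals $K\mc I_1$ are disjoint, so the first two bounds follow. The third is Lemma \ref{Lem: diagonal}.

\subsubsection{Proof of (2) and (3)}

The kernel of $\mc C_j$ is $(k_1k_2)^{-1/2}\int u_{k_1}^{\chi_1}u_{k_2}^{\chi_2}\dd x$. Insert \eqref{short loop} and \eqref{oscillatory}. The amplitudes are compactly supported in the interior, and the phase is $2k_1d+k_2\psi$. It is stationary in $(x,\omega)$ exactly at resonant loops with $\sigma=2k_1/k_2$, and such loops have signature in $\mc B$. In $\tilde D$ there are none, which proves (3).

In $D$, only the $n$th family and its time reversal contribute, and they contribute equally. Let $\mc C_j^0$ be obtained by keeping the leading amplitudes. Its kernel is
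\[
\mc C_j^0(k_1,k_2)=\int e^{-i(2k_1d+k_2\ell_n)}b\dd x,\qquad b=2\chi_1(2d)\chi_2(\ell_n)b_1b_2 .
\]
The collar is connected, so $b$ has constant argument. We may assume $b\geq0$. The leading parts of the two factors of $\mc C_j$ have Hilbert--Schmidt norm $O(K^{1/2})$, and their remainders have Hilbert--Schmidt norm $O(K^{-1/2})$. Hence $\|\mc C_j-\mc C_j^0\|_1\leq C$. Since $\nabla d$ and $\nabla\ell_n$ do not vanish, Plancherel's theorem gives $\|\mc C_j^0\|\leq C$.

For the lower bound we test against the operator $B_j$ with kernel
\[
B_j(k_1,k_2)=\gamma(k_2/K)\int e^{-i(2k_1r+k_2t(r))}\chi_0(r)\dd r .
\]
Here $\gamma,\chi_0\geq0$ are smooth and nonzero, $\gamma$ is supported in $\mc I_2$, and $\chi_0$ is supported very close to $r_0$. Since $t'\neq0$, we have $\|B_j\|\leq C$. The kernel decays rapidly for $k_1\notin K\mc I_1$, so we may extend the $k_1$ integral in $\Tr(\mc C_j^0B_j^*)$ to $\R$. Fourier inversion then gives
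\[
\Tr(\mc C_j^0B_j^*)=\pi\iiint\gamma(k/K)\,e^{ik(t(r)-\ell_n(\ph,r))}\chi_0(r)\,b\,(\rho-r)\dd\ph\dd r\dd k+O(K^{-\infty}).
\]
If $\ell_n$ does not depend on $\ph$, this is at least $cK$. Otherwise, the $k$ integral localizes to the zeros of $t(r)-\ell_n(\cdot,r)$, and simple zeros contribute $O(K^{-\infty})$. By regularity, the multiple zeros lie on finitely many analytic graphs of constant order $m\geq2$, and there is at least one such graph. For real $a\neq0$,
\[
\Re\int_\R e^{ika\ph^m}\dd\ph=2\Gamma(1+1/m)\cos(\pi/2m)\,|ka|^{-1/m}>0 .
\]
So each graph contributes $K^{1-1/m}(\zeta+o(1))$ with $\Re\zeta>0$, and no cancellation occurs. Thus $\|\mc C_j^0\|_1\geq cK^{1/2}$, which proves (2).\qed

\section{Theorem \ref{Main} Step 3: Linearization}\label{Sec: 3}

\subsection{Outline}

Fix $\zeta\in C_c^\infty((0,\infty))$ equal to $1$ near $1$, and put
\[
f_k^\chi(\lambda)=\zeta(\lambda/k^2)\int_0^\lambda\hat\chi(\sqrt s-k)\dd s .
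\]
All moments of $\hat\chi$ vanish, because $0\notin\operatorname{supp}\chi$. It follows that $(f_k^\chi)'(-\Delta)(x,x)=u_k^\chi(x)+O(k^{-\infty})$. Our observables are the elements of $L^2(K\mc I_1)$ and $L^2(K\mc I_2)$ given by
\[
X_{1,j}(k)=k^{-1/2}\Tr f_k^{\chi_1}(H),\qquad X_{2,j}(k)=k^{-1/2}\,\overline{\Tr f_k^{\chi_2}(H)} .
\]
They are functions of the spectrum that do not otherwise involve $D$.

For a functional $R$ of $\xi$, let $\partial_gR$ be its derivative in the direction $g\in L^2(\R^2)$. Put $\|\partial R\|^2=\sum_i\|\partial_{g_i}R\|^2$, where $(g_i)$ is an orthonormal basis.

\begin{proposition}\label{Prop: linearization}
There are $c_1\in(0,\frac1{12})$, deterministic $m_{i,j}\in L^2(K\mc I_i)$, and centered polynomial functionals $R_{i,j}$ of $\xi$ such that, almost surely,
\[
X_{i,j}=m_{i,j}+\beta F_{i,j}\xi+R_{i,j}+O(K^{-10})\qquad\text{in }L^2(K\mc I_i).
\]
Moreover, there are operators $\mc L_j$ with $\|\mc L_j\|_\HS\leq CK^{1/6}$ such that
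\begin{align}
\E\|R_{i,j}\|^2\leq\E\|\partial R_{i,j}\|^2&\leq CK^{1/2-2c_1},\label{R1}\\
\big(\E|\partial_gR_{i,j}(k)|^2\big)^{1/2}&\leq CK^{-1/2}\big(K^{-c_1}\|g\|+\|\mc L_jg\|\big).\label{R2}
\end{align}
\end{proposition}

The proof rests on two lemmas. The first removes the singularity of the noise.

\begin{lemma}\label{Lem: mollify}
There are $c>0$ and constants $\mathsf c_s=O(\log(1/s))$ such that almost surely, for dyadic $s\to0$ and uniformly in $n$,
\[
\lambda_n(-\Delta+\beta\xi_s+\mathsf c_s)=\lambda_n(H)+O\big(s^c(1+|\lambda_n(H)|)\big).
\]
\end{lemma}

Let $\Pi_l$ be the spectral projection of $\Lambda$ on $[l-1,l)$. Smith and Sogge \cite{SS} proved that, on every smooth bounded planar domain,
\begin{equation}\label{SS}
\|\Pi_l\|_{L^2\to L^8}\leq Cl^{1/4},\qquad\|\Pi_l\|_{L^2\to L^\infty}\leq Cl^{1/2}.
\end{equation}
The second bound says that $\Pi_l(x,x)\leq Cl$. It gives $\|\Pi_lg\|_\HS\leq Cl^{1/2}\|g\|$, where $g$ acts by multiplication. We need the following improvements.

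\begin{lemma}\label{Lem: clusters}
There is $c>0$ such that:
\begin{enumerate}[(1)]
\item For each large $M$ there is an operator $\mc L$ with $\|\mc L\|_\HS\leq CM^{1/8}$ and
\[
\|\Pi_lg\Pi_{l'}\|_\HS\leq CM^{1/2}\big(M^{-c}\|g\|+\|\mc Lg\|\big),\qquad l,l'\leq M .
\]
\item $\iint\Pi_l(x,y)^4\dd x\dd y\leq Cl^{5/2-c}$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma \ref{Lem: mollify}}

We use the transformation of Hairer and Labb\'e \cite{HL}, as in \cite{MvZ}. Let $G$ be compactly supported, smooth away from $0$, and equal near $0$ to the fundamental solution of $-\Delta$. Put $Y_s=\beta G*\xi_s$. On $u=e^{-Y_s}v$ with $v\in H_0^1(D)$, the quadratic form of $-\Delta+\beta\xi_s+\mathsf c_s$ equals
\[
\int e^{-2Y_s}\big(|\nabla v|^2+Z_sv^2\big),\qquad Z_s=(\beta\xi_s+\Delta Y_s)-|\nabla Y_s|^2+\mathsf c_s .
\]
Let $\mathsf c_s$ be $\E|\nabla Y_s|^2$ plus a constant. The moment bounds of \cite{HL} show that $Y_s$ converges locally in $C^{3/4}$ and $Z_s$ in $H^{-1/2}$, at a polynomial rate. By the Borel--Cantelli lemma, the same holds almost surely along dyadic $s$.

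The product of two functions in $H^{3/4}$ lies in $H^{1/2}$, and $C^{3/4}$ acts on $H^{1/2}$ by multiplication. So the forms are uniformly coercive on $H^1_0(D)$ up to a constant shift, and they converge at a polynomial rate, as do the weights $e^{-2Y_s}$. The min-max principle gives the estimate. The constant in $\mathsf c_s$ can be chosen so that the limit is $H=2H_\ka$.\qed

\subsection{Proof of Lemma \ref{Lem: clusters}}

\subsubsection{The Boundary Layer}

Let $M^{-1/3}\leq\delta\ll1$, and let $g$ be supported in $E_\delta=\{d<\delta\}$. We show that
\begin{equation}\label{layer}
\|\Pi_lg\Pi_{l'}\|_\HS\leq CM^{1/2}\delta^{1/18}\|g\|,\qquad l,l'\leq M .
\end{equation}
Let $u$ be a real unit vector in the range of $\Pi_{l'}$. Choose $a=A(d)$, constant outside a fixed collar, with $A'(0)=0$, $A''=1/\delta$ on $[0,2\delta]$, $A''\geq-C$, and $|A^{(i)}|\leq C\delta^{1-i}$ for $1\leq i\leq4$. Since $\nabla a=0$ on $\partial D$, the Rellich identity has no boundary term:
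\[
2\int\nabla^2a(\nabla u,\nabla u)-\frac12\int u^2\Delta^2a=-\int(\Delta u+l'^2u)(2\nabla a\cdot\nabla u+u\Delta a).
\]
The right side and the integral containing $\Delta^2a$ are $O(M^2)$. Hence $\int_{E_{2\delta}}|\partial_ru|^2\leq C\delta M^2$.

Put $\eta=\delta^{4/9}$, and let $\bar u(\ph,r)$ be the mean of $u(\ph,\cdot)$ over $[r,r+1/(\eta M)]$. Then
\[
\|u-\bar u\|_{L^2(E_\delta)}\leq C\delta^{1/2}/\eta=C\delta^{1/18}.
\]
By \eqref{SS} applied to $u$ and $\Delta u$, and by elliptic regularity, $\|u\|_{L^8}\leq CM^{1/4}$ and $\|\nabla u\|_{L^8}\leq CM^{5/4}$. Jensen's inequality and the fundamental theorem of calculus in $\ph$ give
\[
|\bar u|^8\leq\eta M\sup_\ph\int|u|^8\dd r\leq C\eta M\|u\|_{L^8}^7\|u\|_{W^{1,8}}\leq C\eta M^4 .
\]
So $|\bar u|\leq C\delta^{1/18}M^{1/2}$. Now split $\Pi_lgu=\Pi_lg\bar u+\Pi_lg(u-\bar u)$. The map $u\mapsto g\bar u$ has Hilbert--Schmidt norm at most $\|g\|\sup_{u,x}|\bar u(x)|$. For the other term use $\|\Pi_lg\|_\HS\leq CM^{1/2}\|g\|$. This proves \eqref{layer}.

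\subsubsection{The Interior}

Let $w\geq0$ be an even Schwartz function with $w\geq1$ on $[-1,1]$ and Fourier transform supported in $[-1,1]$. For $\tau\leq1$,
\[
\Pi_l\leq\Pi_l^\tau:=w(\tau(\Lambda-l))+w(\tau(\Lambda+l)).
\]
By finite speed of propagation, $\Pi_l^\tau(x,y)$ equals the corresponding kernel on $\R^2$ whenever $d(x)\geq\tau$.

Two annuli of width $1/\tau\leq M$ and radii at most $CM$, whose centers are at distance $|p|$, meet in an area at most $C\tau^{-3/2}M|p|^{-1/2}$. For $g$ supported in $\{d\geq\tau\}$, Plancherel's theorem therefore gives
\[
\|\Pi_lg\Pi_{l'}\|_\HS^2\leq\Tr(\Pi_l^\tau g\Pi_{l'}^\tau\bar g)\leq C\tau^{-3/2}M\int|\hat g(p)|^2|p|^{-1/2}\dd p .
\]
Take $\tau=M^{-1/48}$. The region $|p|\geq M^{1/8}$ contributes at most $CM^{1-1/32}\|g\|^2$. The remaining region contributes $CM\|\mc Lg\|^2$, where $\mc L$ is an operator with $\|\mc L\|_\HS^2\leq CM^{1/32+3/16}\leq CM^{1/4}$. Together with \eqref{layer} for $\delta=\tau$, this proves (1).

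\subsubsection{Proof of (2)}

The map $g\mapsto\Pi_l(\mathbf 1_Eg)\Pi_l$, from $L^2$ to the Hilbert--Schmidt operators, has Schatten $4$-norm $\|\Pi_l\|_{L^4(E\times E)}$. This quantity is therefore subadditive in $E$. By the Schur product theorem, it increases when $\Pi_l$ is replaced by a larger operator.

Put $\delta=l^{-4/25}$. For $\tau\geq\delta$ and $d(x)\geq\tau$, we have $|\Pi_l^\tau(x,y)|\leq C\tau^{-1}l(1+l|x-y|)^{-1/2}$. On the layer $E=\{\tau\leq d<2\tau\}$, which has area $O(\tau)$, this gives
\[
\iint_{E\times E}\Pi_l^4\leq C\tau^{-3}l^2\log l .
\]
The region $\{d\geq c\}$ is handled in the same way. Summing over dyadic $\tau\geq\delta$, the set $\{d\geq\delta\}$ contributes $O(l^{2.48}\log l)$.

On $E_\delta$, apply \eqref{layer} with $g=\mathbf 1_{E_\delta}$, and apply \eqref{SS} to $\Pi_l(x,\cdot)$. We obtain
\[
\iint_{E_\delta\times E_\delta}\Pi_l^2\leq Cl\delta^{10/9},\qquad\iint_{E_\delta\times E_\delta}\Pi_l^8\leq C\delta l^6 .
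\]
By H\"older's inequality, $\iint_{E_\delta\times E_\delta}\Pi_l^4\leq C\delta^{29/27}l^{8/3}\leq Cl^{2.495}$.\qed

\subsection{Proof of Proposition \ref{Prop: linearization}}

Fix one window, write $f=f_k^\chi$, and let $k\asymp K$. The symbol $\lessapprox$ means $\leq$ up to a constant times a power of $\log K$.

\subsubsection{Reduction to a Matrix}

Put $s=K^{-M_1}$ and $V=\beta\xi_s+\mathsf c_s$, and compress $-\Delta+V$ to the span of the Dirichlet eigenfunctions with eigenvalue at most $K^{M_2}$. Almost surely $\|V\|_{L^\infty(D)}\leq1/s$ for large $j$. The compression then moves each eigenvalue of size $O(K^2)$ by $O(s^{-2}K^{-M_2})$, by the min-max principle. Only $O(K^2)$ eigenvalues matter, and $f'$ is bounded. By Lemma \ref{Lem: mollify}, we can choose integers $M_1\ll M_2$ so that these replacements change $\Tr f(H)$ by $O(K^{-20})$. From now on all operators are compressed.

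\subsubsection{Resolvent Weights}

Put $\Omega=(|\Lambda^2-k^2|+k)^{-1/2}$ and $Tg=\Omega g\Omega$. We view $T$ as a map from $L^2(D)$ to the Hilbert--Schmidt operators, so that $T^*T$ has kernel $\Omega^2(x,y)^2$. We have $\Omega^2\leq C\sum_{l\leq K^{M_2}}w_l\Pi_l$ with $w_l=(|l^2-k^2|+k)^{-1}$, and
\[
\sum w_l\lessapprox K^{-1},\qquad\sum lw_l\lessapprox1,\qquad\sum lw_l^2\leq CK^{-1}.
\]
By \eqref{SS} and the Schur test,
\begin{equation}\label{T1}
\sup_x\Omega^2(x,x)\lessapprox1,\qquad\|T\|_\HS\lessapprox1,\qquad\|T\|+\|\Omega^2\|_\HS\leq CK^{-1/2}.
\end{equation}
Lemma \ref{Lem: clusters}(2), the monotonicity used in its proof, and the triangle inequality in $L^4(D^2)$ give
\begin{equation}\label{T2}
\|T^*T\|_\HS^2=\iint\Omega^2(x,y)^4\dd x\dd y\leq CK^{-3/2-c}.
\end{equation}
Next, $\|Tg\|_\HS^2\leq C\sum w_lw_{l'}\|\Pi_lg\Pi_{l'}\|_\HS^2$. Let $M=K^{1+\eta}$ with $\eta$ small. The terms with $\max(l,l')>M$ sum to $\lessapprox M^{-1}\|g\|^2$. To the others we apply Lemma \ref{Lem: clusters}(1). This yields
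\begin{equation}\label{T3}
\|Tg\|_\HS\leq CK^{-1/2}\big(K^{-c}\|g\|+\|\mc L'g\|\big),\qquad\|\mc L'\|_\HS\leq CK^{1/7},
\end{equation}
with $\mc L'$ independent of $k$.

Let $W=\Omega V\Omega=\beta T\xi_s+\mathsf c_s\Omega^2$. For an orthonormal basis $(g_i)$ of $L^2(D)$, the operator $\sum(Tg_i)^2$ equals $\Omega\varrho\Omega$, where $\varrho$ is multiplication by $\Omega^2(x,x)$. Its norm is $\lessapprox K^{-1}$, and mollification only decreases it. The norm bound for Gaussian matrix series \cite[Theorem 4.1]{Tropp} and \eqref{T1} give, for each fixed $p$,
\begin{equation}\label{W}
\big(\E\|W\|^p\big)^{1/p}\lessapprox K^{-1/2},\qquad\big(\E\|W\|_\HS^p\big)^{1/p}\lessapprox1 .
\end{equation}

\subsubsection{The Born Expansion}

The functions $w\mapsto k^{-1}f(k^2+kw)$ are bounded in the Schwartz space, uniformly in $k$. For nonreal $w$,
\[
(\Lambda^2-k^2-kw)^{-1}=\Omega U_w\Omega,\qquad\|U_w\|\leq C(1+|w|)/|\operatorname{Im}w| .
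\]
Insert the resolvent expansion into the Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS}, and integrate by parts once. This gives
\[
\Tr f(\Lambda^2+V)=\Tr f(\Lambda^2)+\Tr\big(Vf'(\Lambda^2)\big)+k\sum_{m=2}^{m_0}B_m+O\big(K^C\|W\|^{m_0+1}\big),
\]
where $C$ does not depend on $m_0$ and
\[
B_m=\int\Tr\big[(U_wW)^m\big]\dd\nu_m(w).
\]
The $\nu_m$ are deterministic complex measures, and every power of $\|U_w\|$ has a uniformly bounded integral against $|\nu_m|$. By \eqref{W} and Borel--Cantelli, the remainder is negligible when $m_0$ is large. The random part of the linear term is $\beta\xi(\mathbf 1_Du_k^\chi)$, up to an error of standard deviation $O(K^2s^{1/2})+O(K^{-\infty})$. We obtain the stated decomposition with
\[
R(k)=k^{1/2}\sum_{m=2}^{m_0}(B_m-\E B_m),
\]
conjugated in the case of the second window.

\subsubsection{Derivative Bounds}

We have $\partial_gW=\beta Tg_s$, where $g\mapsto g_s=g*p_{s/2}$ is a contraction. For $m\geq3$,
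\[
|\partial_gB_m|\leq C\|Tg_s\|_\HS\|W\|_\HS\|W\|^{m-2}.
\]
By \eqref{T1} and \eqref{W}, this gives $\E\|\partial B_m\|^2\lessapprox K^{-2}$.

For $m=2$, the derivative $\partial_gB_2=2\beta\int\Tr[U_w(Tg_s)U_wW]\dd\nu_2$ is affine in $\xi$. Its mean is at most $C|\mathsf c_s|\|\Omega^2\|_\HS\|Tg_s\|_\HS$, and its standard deviation is at most $C\|T\|\|Tg_s\|_\HS$. Up to mollification, the Hessian of $B_2$ has the form $T^*\mc UT$ with $\mc U$ bounded, so its Hilbert--Schmidt norm is at most $C\|T^*T\|_\HS$. By \eqref{T2}, $\E\|\partial B_2\|^2\leq CK^{-3/2-c}$.

Multiplying by $k$ and integrating over $k\asymp K$ proves the second inequality in \eqref{R1}. The first is the Gaussian Poincar\'e inequality. The same bounds show that $\E|\partial_gR(k)|^2\lessapprox\|Tg_s\|_\HS^2$, and \eqref{R2} follows from \eqref{T3}.\qed

\section{Theorem \ref{Main} Step 4: The Test}\label{Sec: 4}

By \cite[Corollaries 2.6 and 2.10]{GLP}, the laws are mutually singular if the perimeters differ, or if the domains are congruent and $\ka\neq\tilde\ka$. So let $D$ and $\tilde D$ be non-congruent with the same perimeter. Order them as in Proposition \ref{Prop: geometry}, and take the windows of Proposition \ref{Prop: gaussian}. Apply Proposition \ref{Prop: linearization} to both models, with a common $c_1$.

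\subsection{Definition of the Statistic}

Let $A_j^0$ be the partial isometry in the polar decomposition of $\mc C_j$, so that $\Tr(\mc C_jA_j^{0*})=\|\mc C_j\|_1$. Let $P_{1,j}$ be the orthogonal projection onto the complement of $m_{1,j}-\tilde m_{1,j}$. Let $P_{2,j}$ be the orthogonal projection onto the complement of the span of $m_{2,j}-\tilde m_{2,j}$ and of all eigenvectors of $F_{2,j}F_{2,j}^*$ and $\tilde F_{2,j}\tilde F_{2,j}^*$ with eigenvalue above $K^{1/2+c_1}$. Put
\[
A_j=P_{1,j}A_j^0P_{2,j},\qquad S_j=\Re\big\langle X_{1,j}-m_{1,j},\,A_j(X_{2,j}-m_{2,j})\big\rangle .
\]
Then $S_j$ is a function of the spectrum, and it does not change if the $m_{i,j}$ are replaced by the $\tilde m_{i,j}$.

By Proposition \ref{Prop: gaussian}(1), $A_j-A_j^0$ has rank $O(K^{1/2-c_1}\log K)$. Since $\|\mc C_j\|\leq C$, we get for large $j$
\begin{equation}\label{means}
\Re\Tr(\mc C_jA_j^*)\geq cK^{1/2},\qquad\Tr(\tilde{\mc C}_jA_j^*)=O(K^{-\infty}).
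\end{equation}

\subsection{The Nonlinear Terms}

The following estimates hold in both models; we omit the tildes and the index $j$. Put $S^0=\beta^2\Re\langle F_1\xi,AF_2\xi\rangle$. Up to an error that is almost surely $O(K^{-5})$, the difference $S-S^0$ consists of $\Re\langle R_1,AR_2\rangle$ and two cross terms. By \eqref{R1}, $\E|\langle R_1,AR_2\rangle|\leq CK^{1/2-2c_1}$.

Each cross term is a multiple of $\Re\langle R,G\xi\rangle$, where $(R,G)$ is $(R_1,AF_2)$ or $(R_2,A^*F_1)$. In both cases
\[
\|G\|^2\leq CK^{1/2+c_1},\qquad\|G\|_\HS^2\leq CK\log K .
\]
Write $G^*R=\int R(k)g_k\dd k$, where the $g_k$ are deterministic. Gaussian integration by parts \cite[Section 1.3]{Nualart} gives
\[
\langle R,G\xi\rangle=\boldsymbol\delta(G^*R)+\int\partial_{g_k}R(k)\dd k,
\]
where $\boldsymbol\delta$ is the Skorokhod integral. It satisfies
\[
\E|\boldsymbol\delta(G^*R)|^2\leq\|G\|^2\big(\E\|R\|^2+\E\|\partial R\|^2\big)\leq CK^{1-c_1}.
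\]
By \eqref{R2} and the Cauchy--Schwarz inequality in $k$, the second term has expected modulus at most
\[
C\big(K^{-c_1}\|G\|_\HS+\|\mc L\|_\HS\|G\|\big)\leq CK^{1/2-c_1/2},
\]
where we used $c_1<\frac1{12}$. Consequently, in both models,
\begin{equation}\label{summable}
\sum_j2^{-j/2}|S_j-S_j^0|<\infty\qquad\text{almost surely}.
\end{equation}

\subsection{Conclusion}

Fix a large $j_0$ and define
\[
\Sigma_J=\frac1{\log J}\sum_{j=j_0}^J\frac{2^{-j/2}}{j}\,S_j .
\]
Let $\Sigma_J^0$ be the same sum with $S_j^0$ in place of $S_j$. By \eqref{summable}, $\Sigma_J-\Sigma_J^0\to0$ almost surely in both models. By \eqref{means}, there is $c_2>0$ such that $\liminf\E\Sigma_J^0\geq2c_2$ on $D$, while $\E\Sigma_J^0\to0$ on $\tilde D$.

The variable $\Sigma_J^0$ is a quadratic form in $\xi$, so its variance is at most twice the squared Hilbert--Schmidt norm of that form. Using the first and third bounds of Proposition \ref{Prop: gaussian}(1), we obtain in both models
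\[
\operatorname{Var}\Sigma_J^0\leq\frac C{\log^2J}\Big\|\sum_{j=j_0}^J\frac{2^{-j/2}}jF_{1,j}^*A_jF_{2,j}\Big\|_\HS^2
\leq\frac C{\log^2J}\sum_{j=j_0}^J\frac{2^{-j}}{j^2}\|F_{2,j}\|_\HS^2\leq\frac C{\log J}.
\]
Choose $J_1<J_2<\cdots$ with $\sum_i1/\log J_i<\infty$. By Chebyshev's inequality and the Borel--Cantelli lemma, the event
\begin{equation}\label{event}
\Big\{\liminf_{i\to\infty}\Sigma_{J_i}>c_2\Big\}
\end{equation}
has probability $1$ under $\Prob_{D,\ka}$ and probability $0$ under $\Prob_{\tilde D,\tilde\ka}$. This proves Theorem \ref{Main}.\qed

\section{Proof of Applications}\label{Sec: app}

\subsection{Proof of Corollary \ref{Cor: list}}

The statistic $S_j$ involves only eigenvalues comparable to $4^j$. A change in finitely many eigenvalues therefore alters finitely many $S_j$, and does not affect the event \eqref{event}. Such a change alters the heat trace by $O(1)$ as $t\to0$, so it does not affect the limits in \cite[Corollaries 2.6 and 2.10]{GLP} either. Hence for $i\neq i'$ there is a set $E_{ii'}$, invariant under finite changes, of probability $1$ for the $i$th model and $0$ for the $i'$th. Take $E_i=\bigcap_{i'\neq i}(E_{ii'}\setminus E_{i'i})$.\qed

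\subsection{Proof of Corollary \ref{Cor: potential}}

Extend $V$ by zero. Since $V*p_{s/2}\to V$ in $L^2$, the forms in the proof of Lemma \ref{Lem: mollify} show that $H_{\ka_i}+V$ is the Anderson Hamiltonian built from the noise $\xi+V/\ka_i$. By the Cameron--Martin theorem, the law of this noise is equivalent to that of $\xi$. So $E_i$ still has probability $1$.\qed

\end{document}
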